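\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\cS{\mathcal S}\def\cE{\mathcal E}
\def\la{\langle}\def\ra{\rangle}\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Boundedness for all times]{Boundedness for all times of Schr\"odinger propagators on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Schr\"odinger propagator whose potential is smooth and of at most quadratic growth, up to a perturbation in the Sj\"ostrand class, is bounded on the modulation spaces $M^p$ at each fixed time. We determine, on the line, when the bound is uniform in time for $p=1$ and, for smooth potentials, for $p<1$. On the Feichtinger algebra $M^1$ this happens if and only if the spectrum is discrete and the $n$-th eigenvalue is exactly $\omega n+c$, apart from boundedly many indices between any two consecutive squares. For $p<1$ only finitely many exceptions are allowed. Every set of exceptions occurs. For any $p\ne2$, a uniform bound forces arbitrarily long arithmetic progressions in the spectrum. The proofs combine a phase space estimate for the trace of the propagator with a local form of Cohen's idempotent theorem.
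\end{abstract}

\maketitle

\section{Introduction}

We study the long time behaviour of the group
\[
U(t)=e^{-itH},\qquad H=-\tfrac12\tfrac{d^2}{dx^2}+V_0(x)+W(x),\qquad x\in\R,
\]
where the two potentials are real and satisfy:\\
(i) $V_0\in C^\infty(\R)$ and $V_0^{(k)}\in L^\infty$ for every $k\ge2$;\\
(ii) $W$ belongs to the Sj\"ostrand class $M^{\infty,1}(\R)$.\\
No confinement, monotonicity or asymptotic expansion is assumed. The class in (ii) contains the space $C_b^\infty$ of smooth functions with all derivatives bounded, and the Fourier transforms of finite measures.

Let $g_z$, $z\in\R^2$, be the Gaussian coherent states. For $0<p\le\infty$, the modulation space $M^p$ consists of the distributions $f$ for which $z\mapsto\la f,g_z\ra$ is in $L^p$. For $p<2$ and $\|f\|_2=1$, a bound on $\|f\|_{M^p}$ says that $f$ is concentrated on boundedly many cells of phase space.

Cordero and Nicola \cite{CN} studied the Fourier integral operators which describe such evolutions for short times. These are bounded on $M^p$, $1\le p\le\infty$, although in general not on the mixed spaces $M^{p,q}$. The propagator itself is bounded on $M^p$ at every time \cite{Ta,KKI,CGNR,CNR1,CNR2}, with a constant that may grow exponentially. For quadratic Hamiltonians the growth is known precisely \cite{BGOR,CNT,FS}, and the harmonic oscillator acts by isometries. These results leave open which potentials give a \emph{bounded group}, meaning
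\begin{equation}\label{bdd}
\sup_{t\in\R}\|U(t)\|_{M^p\to M^p}<\infty .
\end{equation}

This is a form of an old question. Schr\"odinger \cite{Sch} found that the wave packets of the harmonic oscillator never spread. Heisenberg \cite{He} replied that this is peculiar to a system whose frequencies are all multiples of a single one. Our main result proves such a converse and shows exactly how many exceptions it tolerates.

Call $\cE\subset\N=\{0,1,\dots\}$ \emph{thin} if
\[
\sup_k\#\big(\cE\cap[k^2,(k+1)^2)\big)<\infty .
\]

\begin{theorem}\label{main}
Assume {\rm(i)} and {\rm(ii)}. The following are equivalent.

{\rm(a)} The group $U(t)$ is bounded on $M^1$; equivalently, on $M^\infty$; equivalently, on every $M^p$, $1\le p\le\infty$.

{\rm(b)} $H$ is bounded below and has compact resolvent, and there are $\omega>0$, $c\in\R$ and a thin set $\cE$ such that its eigenvalues $\lambda_0<\lambda_1<\cdots$ satisfy
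\begin{equation}\label{arith}
\lambda_n=\omega n+c\qquad\text{for all } n\notin\cE .
\end{equation}
\end{theorem}

The equality in \eqref{arith} is exact: no rate of decay of $\lambda_n-\omega n-c$ can replace it. For $p<1$ the answer changes.

\begin{theorem}\label{quasi}
Assume {\rm(i)}, and let $W=0$ and $0<p<1$. Then $U(t)$ is a bounded group on $M^p$ if and only if {\rm(b)} holds with $\cE$ finite.
\end{theorem}

For the other exponents we obtain necessary conditions.

\begin{theorem}\label{allp}
Assume {\rm(i)} and {\rm(ii)}, and suppose that \eqref{bdd} holds for some $1\le p\le\infty$, $p\ne2$. Then
\begin{equation}\label{well}
\liminf_{|x|\to\infty}V_0'(x)/x>0,
\end{equation}
and the spectrum of $H$ is discrete and contains arithmetic progressions of every length.
\end{theorem}

The harmonic oscillator is not the only operator satisfying (b). Many potentials have the same spectrum \cite{AM,MT}; see \cite{CV,Do} for the relation with classical isochronous wells. Moreover, all the exceptional sets above occur.

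\begin{theorem}\label{examples}
For every $\cE\subset\N$ there is a real $W\in C_b^\infty$, arbitrarily small, such that for $V_0=x^2/2$ one has $\lambda_n\ne n+\frac12$ exactly when $n\in\cE$. If $\cE=\N$, the eigenvalues can be made linearly independent over $\mathbb Q$.
\end{theorem}

Thus, if $\cE$ is the set of squares, the group is bounded on $M^1$ and on no $M^p$ with $p<1$. If $\cE=\{\lfloor k^\alpha\rfloor:k\in\N\}$ with $1<\alpha<2$, it is unbounded on $M^1$. Rationally independent eigenvalues make it unbounded on every $M^p$, $p\neq2$. The construction also gives bounded groups for which $W\neq0$ is even and decays like $|x|^{-2}$. Such examples do not exist in higher dimensions.

\begin{theorem}\label{higher}
Let $d\ge2$ and $H=\frac12(-\Delta+|x|^2)+W$ on $\R^d$, with $W$ real, even, and $|\partial^\alpha W(x)|\le C_\alpha\la x\ra^{-2}$ for all $\alpha$. If $e^{-itH}$ is a bounded group on $M^p(\R^d)$ for some $1\le p\le\infty$, $p\ne2$, then $W=0$.
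\end{theorem}

We do not obtain a characterization for $1<p<\infty$, nor for general potentials in dimension $d\ge2$.

Theorem \ref{main} belongs to the family of the Beurling--Helson theorem \cite{BH}, of which \cite{Ok} gives a version for changes of variables in modulation spaces. Its proof has three steps. First, the evolution of a fast wave packet is almost metaplectic, and this forces \eqref{well}. Next, \eqref{bdd} gives a uniform local $L^1$ bound for the trace of $U(t)$, localized to energies within $\sqrt E$ of $E$. Finally we apply Cohen's idempotent theorem on the discrete real line. That use of Cohen's theorem is due to Meyer \cite{Me} (see also \cite{Ko}), who treated Dirac combs whose Fourier transform is a measure of controlled growth. Here only moving windows are controlled, so we have to show that a progression found in one window continues through all later ones. For this we use the quantitative idempotent theorem of Green and Sanders \cite{GS}.

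Section \ref{prel} collects preliminary facts, and Sections \ref{infty}--\ref{idem} carry out the three steps. Theorems \ref{main}--\ref{allp} are proved in Section \ref{proofs}, and the last two theorems in Section \ref{ex}.

\medskip
\textbf{Notation.} We write $\la x\ra=(1+|x|^2)^{1/2}$ and $D=-i\partial$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to constants. For $z=(x,\xi)$ put
\[
\pi(z)f(y)=e^{i\xi y}f(y-x),\qquad g(y)=\pi^{-d/4}e^{-|y|^2/2},\qquad g_z=\pi(z)g,
\]
and $dz=(2\pi)^{-d}dx\,d\xi$. Except in the proof of Theorem \ref{higher}, $d=1$. The operators $H_0$ and $U_0(t)$ correspond to $W=0$, and $\chi_t$ is the Hamiltonian flow of $h(x,\xi)=\xi^2/2+V_0(x)$.

\section{Preliminary results}\label{prel}

\subsection{Modulation spaces}
We refer to \cite{Gr}, and to \cite{GaS} for $p<1$. The norm $\|f\|_{M^p}$ is the $L^p(dz)$ norm of $\la f,g_z\ra$. The spaces increase with $p$, and $\|f\|_{M^2}=\|f\|_2$. Finite rank operators satisfy $\tr A=\int\la Ag_z,g_z\ra\,dz$. By H\"older's inequality,
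\begin{equation}\label{holder}
\begin{gathered}
|\la f_1,f_2\ra|\le\|f_1\|_{M^p}\|f_2\|_{M^{p'}}\quad(p\ge1),\\
\|f\|_{M^q}^q\le\|f\|_{M^p}^p\|f\|_{M^\infty}^{q-p}\quad(p<q<\infty).
\end{gathered}
\end{equation}
Gabor expansions give, for operators $A$ bounded on $L^2$,
\begin{equation}\label{atoms}
\|A\|_{M^p\to M^p}\asymp\sup_z\|Ag_z\|_{M^p},\qquad 0<p\le1 .
\end{equation}
So \eqref{bdd} for some $p<1$ implies \eqref{bdd} for $p=1$. Since $U(t)^*=U(-t)$, the exponents $p$ and $p'$ are equivalent in \eqref{bdd}. Together with interpolation, this proves the equivalences within (a). It also lets us assume $1\le p<2$ in Theorems \ref{allp} and \ref{higher}.

We use two properties of $W$. It is a bounded multiplier of $M^p$ for $1\le p\le\infty$, and it is a uniform limit of real functions in $C_b^\infty$.

\subsection{Wave packets}
The next lemma is standard; compare \cite[Lemma 2.5]{JKV} and \cite{Ta,CNR2}.

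\begin{lemma}\label{frame}
Let $f\in\cS$ and $\chi_t(z)=(x_t,\xi_t)$. Up to a unimodular factor, $U_0(t)\pi(z)f=\pi(\chi_tz)v(t)$, where $v(0)=f$ and
\[
i\partial_tv=-\tfrac12v''+Q(t,y)v,\qquad Q(t,y)=V_0(x_t+y)-V_0(x_t)-V_0'(x_t)y .
\]
If $t$ is bounded and $f$ is bounded in $\cS$, then $v$ and $\partial_tv$ are bounded in $\cS$, uniformly in $z$. In particular, for every $N$,
\begin{equation}\label{gabor}
|\la U_0(t)\pi(z)f,g_w\ra|\lesssim\la w-\chi_tz\ra^{-N}.
\end{equation}
\end{lemma}
\begin{proof}
The equation follows by differentiation. By (i), the commutator of $y^aD^b$ with $\frac12D^2+Q$ is a combination of the $y^{a'}D^{b'}$, $a'+b'\le a+b$, with uniformly bounded coefficients. Gronwall's inequality gives the bounds.
\end{proof}

By \eqref{gabor}, $U_0(t)$ is bounded on every $M^p$, locally uniformly in $t$. For $p\ge1$ the Dyson series gives the same for $U(t)$.

Conjugation by $\pi(z)$ transforms $H_0-h(z)$ into $\xi D+V_0'(x)y+\frac12D^2+Q(0,y)$. We may therefore define $f_0=g$ and functions $f_j$, depending on $z$ but bounded in $\cS$, by
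\begin{equation}\label{fj}
(H-h(z))\pi(z)f_j=\la z\ra\,\pi(z)f_{j+1}+W\pi(z)f_j .
\end{equation}

\subsection{Idempotents}
For a discrete abelian group $G$, let $B(G)$ be the Banach algebra of Fourier--Stieltjes transforms of finite measures on $\widehat G$ \cite{Ru}. Its closed balls are closed under pointwise convergence. Composition with a homomorphism or a translation does not increase the norm. Indicators of cosets have norm one.

\begin{theorem}[Cohen \cite{Co}; Green--Sanders \cite{GS}]\label{cohen}
If $F\in B(G)$ takes only the values $0$ and $1$, then $F=\sum_{i=1}^L\pm1_{C_i}$, where the $C_i$ are cosets of subgroups of $G$, and $L$ is bounded in terms of $\|F\|_{B(G)}$ only.
\end{theorem}

We write $\R_{\rm d}$ for the discrete real line. If $F$ is finitely supported on $\R$, integration over the Bohr compactification gives
\begin{equation}\label{bohr}
\|F\|_{B(\R_{\rm d})}=\lim_{T\to\infty}\frac1{T}\int_0^T\Big|\sum_\lambda F(\lambda)e^{-it\lambda}\Big|\,dt .
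\end{equation}

\section{The potential at infinity}\label{infty}

By (i), every sequence $R_j\to\infty$ has a subsequence along which $R_j^{-2}V_0(R_jx)$ converges in $C^1_{\rm loc}$. We call the limit $V_\infty$ a \emph{scaling limit}. Its derivative is Lipschitz and vanishes at $0$. Its Hamiltonian flow $\chi^\infty_t$ is the locally uniform limit of $R_j^{-1}\chi_t(R_j\,\cdot)$. Adding a function in $C_b^\infty$ to $V_0$ does not change $V_\infty$.

Let $\mu(S)$ be a metaplectic operator associated with $S\in SL_2(\R)$. Rotations preserve $g$ up to a phase, and act isometrically on $M^p$. So the singular value decomposition of $S$ gives
\begin{equation}\label{gauss}
\|\mu(S)g\|_{M^\infty}^2=2/(\|S\|+\|S\|^{-1}).
\end{equation}

\begin{lemma}\label{linear}
Fix a scaling limit, a time $t$, and $\zeta=(x,\xi)$ with $\xi\ne0$. Let $z_j=R_j\zeta$ and $S_j=D\chi_t(z_j)$. Then, for suitable $|c_j|=1$,
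\[
\|U_0(t)g_{z_j}-c_j\,\pi(\chi_tz_j)\mu(S_j)g\|_2\to0 .
\]
\end{lemma}
\begin{proof}
Let $x_j(s)$ be the position at time $s$ on the trajectory from $z_j$. Then $x_j/R_j\to X$ in $C^1$ on $[-|t|,|t|]$, where $\ddot X=-V_\infty'(X)$. The limit trajectory is not an equilibrium, so the zeros of $\dot X$ are simple and finite in number. On an interval where $|\dot X|\ge\delta>0$, we have $|\dot x_j|\ge\delta R_j/2$ for large $j$, and $|\ddot x_j|\lesssim R_j$. An integration by parts then gives
\[
\int V_0'''(x_j(s)+u)\,ds=\int\frac1{\dot x_j}\,\frac d{ds}V_0''(x_j(s)+u)\,ds=O_\delta(R_j^{-1}).
\]
Outside arbitrarily short intervals around the zeros of $\dot X$ this applies, and $V_0'''$ is bounded. Hence
\begin{equation}\label{average}
\eps_j:=\sup_{u\in\R,\ |\tau|\le|t|}\Big|\int_0^\tau V_0'''(x_j(s)+u)\,ds\Big|\to0 .
\end{equation}

Let $v_j$ be the function of Lemma \ref{frame} for $f=g$ and $z=z_j$. Let $\tilde v_j$ solve the same problem with $Q$ replaced by $\frac12V_0''(x_j(s))y^2$. Then $\tilde v_j(t)=\mu(S_j)g$ up to a phase. The two potentials differ by
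\[
r_j(s,y)=\tfrac12\int_0^y(y-u)^2V_0'''(x_j(s)+u)\,du ,
\]
and so
\[
\la v_j(t),\tilde v_j(t)\ra=1-i\int_0^t\!\!\int r_j\,v_j\overline{\tilde v_j}\,dy\,ds .
\]
By \eqref{average}, $|\int_0^\tau r_j\,ds|\le\eps_j|y|^3$. The product $v_j\overline{\tilde v_j}$ and its time derivative are bounded in $\cS$. Integrating by parts in $s$, we find that the double integral is $O(\eps_j)$. Both functions have norm one, so $\|v_j(t)-\tilde v_j(t)\|_2\to0$.
\end{proof}

\begin{lemma}\label{classical}
Suppose there is $L$ such that $\chi_t^\infty$ is $L$-Lipschitz for every $t\in\R$ and every scaling limit. Then \eqref{well} holds.
\end{lemma}
\begin{proof}
Let $Y(x,\xi)=(\xi,-V_\infty'(x))$. The flow fixes the origin, and its inverse is also $L$-Lipschitz. Comparing $\zeta$ with $0$, and with $\chi^\infty_s\zeta$ as $s\to0$, we get
\[
L^{-1}|\zeta|\le|\chi_t^\infty\zeta|\le L|\zeta|,\qquad |Y(\chi_t^\infty\zeta)|\ge L^{-1}|Y(\zeta)| .
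\]
Consider the trajectory $(X,\dot X)$ from $(0,\xi)$, $\xi>0$. If $\dot X$ stayed positive, $X$ would increase to a finite limit, and both $\dot X$ and $\ddot X$ would tend to zero. This contradicts $|Y|\ge\xi/L$. So there is a first turning point $b(\xi)>0$, and
\[
\xi/L\le b(\xi)\le L\xi,\qquad V_\infty'(b(\xi))\ge\xi/L\ge L^{-2}b(\xi).
\]
The corresponding zero of $\dot X$ is simple, so $b$ is continuous and takes the value $1$. Thus $V'_\infty(1)\ge L^{-2}$, and symmetrically $V_\infty'(-1)\le-L^{-2}$. Given $|x_j|\to\infty$, take a scaling limit with $R_j=|x_j|$. It follows that the lower limit in \eqref{well} is at least $L^{-2}$.
\end{proof}

\begin{proposition}\label{confine}
Condition \eqref{well} holds if \eqref{bdd} holds for some $1\le p<2$. It also holds if condition {\rm(b)} of Theorem \ref{main} holds.
\end{proposition}
\begin{proof}
We check the hypothesis of Lemma \ref{classical}. Fix a scaling limit and a time $t$. Choose a real $\tilde W\in C_b^\infty$ with $|t|\,\|W-\tilde W\|_\infty\le1/4$. Let $\tilde U$ and $\tilde\chi$ be the propagator and the flow of $V_0+\tilde W$. Then $\|U(t)-\tilde U(t)\|_{L^2\to L^2}\le1/4$.

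Assume \eqref{bdd}. Apply Lemma \ref{linear} to $V_0+\tilde W$, with $S_j=D\tilde\chi_t(R_j\zeta)$. For large $j$, \eqref{holder} gives
\[
\tfrac12\le\|U(t)g_{R_j\zeta}\|_{M^p}\,\|\mu(S_j)g\|_{M^\infty}^{1-2/p'} .
\]
By \eqref{gauss}, $\limsup_j\|S_j\|\le L$, where $L$ depends only on $p$ and on the supremum in \eqref{bdd}. This holds for every $\zeta$ off the axis $\xi=0$, and $D\tilde\chi_t$ is bounded. Integrate along a segment not contained in that axis and use Fatou's lemma. We obtain $|\chi_t^\infty\zeta-\chi_t^\infty\zeta'|\le L|\zeta-\zeta'|$ for its endpoints, and then for all pairs by continuity.

Assume (b) instead, and take $t=T=2\pi/\omega$. Let $\Pi$ be the spectral projection onto $\{\lambda_n:n\in\cE\}$. Fix $\zeta$ and $0<\eps<1$, and let $B$ be the disc of centre $R\zeta$ and radius $\eps R$. Choose $C$ so that $|h|\le CR^2$ on $B$ for large $R$. Only $O(R)$ indices $n\in\cE$ have $\lambda_n\le2CR^2$. By \eqref{fj}, for $z\in B$ the part of $g_z$ with energy above $2CR^2$ has norm $O(1/R)$. Hence
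\[
\int_B\|\Pi g_z\|_2^2\,dz=O(R),
\]
and for large $R$ some $z\in B$ has $\|\Pi g_z\|_2^2\le1/4$. On the kernel of $\Pi$ the operator $U(T)$ is a scalar. So $|\la U(T)g_z,g_z\ra|\ge1/2$, and $|\la\tilde U(T)g_z,g_z\ra|\ge1/4$. By \eqref{gabor}, $|\tilde\chi_Tz-z|\lesssim1$. Let $R=R_j\to\infty$ and then $\eps\to0$. We find that $\chi_T^\infty$ is the identity. The flow is periodic, so its Lipschitz constants are bounded in terms of $T$ and $\|V_0''\|_\infty$.
\end{proof}

\section{Eigenvalues, eigenfunctions and the trace}\label{spectral}

Throughout this section we assume \eqref{well}. After adding a constant, $V_0\ge1+\|W\|_\infty$. Then $\rho(z):=h(z)^{1/2}\asymp\la z\ra$. The operator $H$ has compact resolvent, simple eigenvalues $\lambda_n\ge1$, and real normalized eigenfunctions $\psi_n$.

For large $|z|$, the polar angle of $\chi_tz$ decreases at the rate
\begin{equation}\label{angle}
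\frac{\xi_t^2+x_tV_0'(x_t)}{\xi_t^2+x_t^2}\asymp1 .
\end{equation}
So, for large $E$, the curve $h=E$ is a single orbit, with period $T(E)\asymp1$. The area $A(E)$ which it encloses satisfies $A'=T$. In particular
\begin{equation}\label{annulus}
|\{z:r\le\rho(z)<r+1\}|\lesssim r,\qquad r\ge1 .
\end{equation}

\begin{lemma}\label{gaps}
The gaps $d_n=\lambda_{n+1}-\lambda_n$ satisfy $d_n\asymp1$ and $d_{n+1}-d_n\to0$.
\end{lemma}
\begin{proof}
Suppose first that $W=0$. We check the Bohr--Sommerfeld rule
\begin{equation}\label{BS}
A(\lambda_n)=2\pi(n+\tfrac12)+o(1)
\end{equation}
under our hypotheses. Put $R=\sqrt{\lambda_n}$ and $q=2(\lambda_n-V_0)$. Let $a<0<b$ be the zeros of $q$, and $\delta(x)=\dist(x,\{a,b\})$. On $(a,b)$ we have $q\asymp R\delta$, $|q'|\lesssim R$ and $|q''|\lesssim1$.

Let $\alpha=2V_0'(b)\asymp R$. The function $u(s)=\psi_n(b+\alpha^{-1/3}s)$ solves
\[
u''=\big(s+O(\alpha^{-4/3}s^2)\big)u,
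\]
and $|u|$ decreases for $s>0$. After normalization it therefore converges in $C^1_{\rm loc}$ to the Airy function. The $j$-th zero $s_j$ of that function satisfies $\frac23|s_j|^{3/2}=\pi(j-\frac14)+O(1/j)$. Fix $j$, and let $b_j$ be the $j$-th zero of $\psi_n$ from the right. As $n\to\infty$,
\[
\int_{b_j}^b\sqrt q=\pi(j-\tfrac14)+O(1/j)+o(1),\qquad b-b_j\asymp j^{2/3}R^{-1/3}.
\]
The same holds for the $j$-th zero $a_j$ from the left.

On $[a_j,b_j]$ write $\psi_n=r\sin\vartheta$ and $\psi_n'=r\sqrt q\cos\vartheta$. Then $\vartheta'=\sqrt q+\frac{q'}{4q}\sin2\vartheta$. Since $\psi_n$ has $n$ zeros, $\vartheta$ increases by $\pi(n-2j+1)$. Insert the factor $1=q^{-1/2}(\vartheta'-\frac{q'}{4q}\sin2\vartheta)$ and integrate by parts. This gives
\[
\Big|\int_{a_j}^{b_j}\frac{q'}{4q}\sin2\vartheta\Big|
\lesssim\max_{[a_j,b_j]}\frac{|q'|}{q^{3/2}}+\int_{a_j}^{b_j}\Big(\frac{|q''|}{q^{3/2}}+\frac{q'^2}{q^{5/2}}\Big)\lesssim\frac1j+o(1).
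\]
Add the three pieces, and let $n\to\infty$ and then $j\to\infty$. We get $\int_a^b\sqrt q=\pi(n+\frac12)+o(1)$, which is \eqref{BS}.

By \eqref{BS}, $d_n=2\pi/T(E_n)+o(1)$ for some $E_n\in[\lambda_n,\lambda_{n+1}]$. If $E'-E=O(1)$, the orbits of energies $E$ and $E'$ cross the half-line $x=0$, $\xi>0$ at distance $O(E^{-1/2})$ from each other. For bounded times their polar angles then differ by $O(1/E)$. By \eqref{angle}, $T(E')-T(E)=O(1/E)$. This proves the lemma when $W=0$.

In general, replace $W$ by $\tilde W\in C_b^\infty$ with $\|W-\tilde W\|_\infty\le\eps$. Each eigenvalue moves by at most $\eps$. The case just proved applies to $V_0+\tilde W$, and for large $|z|$ the constants in \eqref{angle} do not depend on $\tilde W$. Now let $\eps\to0$.
\end{proof}

The next estimate expresses the fact that a trajectory crosses the cell at $z$ in time $O(1/|z|)$.

\begin{lemma}\label{passage}
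For $1\le p\le2$, and $f$ in a bounded subset of $\cS$,
\[
\Big(\int_0^1|\la U(t)u,\pi(z)f\ra|^p\,dt\Big)^{1/p}\lesssim\la z\ra^{-1/p}\|u\|_{M^p}.
\]
\end{lemma}
\begin{proof}
For large $|z|$, the distance from $w$ to $\chi_{-t}z$ is at least a constant times $|z|$ times the angle between them. So \eqref{angle} gives $\int_0^1\la w-\chi_{-t}z\ra^{-3}dt\lesssim\la z\ra^{-1}$, uniformly in $w$. For bounded $z$ this is trivial. By \eqref{gabor} and Jensen's inequality,
\[
|\la U_0(t)u,\pi(z)f\ra|^p\lesssim\int\la w-\chi_{-t}z\ra^{-3}|\la u,g_w\ra|^p\,dw .
\]
Integration in $t$ proves the lemma for $U_0$. For $U$, apply this and Minkowski's inequality to
\[
U(t)u=U_0(t)u-i\int_0^tU_0(t-s)WU(s)u\,ds .\qedhere
\]
\end{proof}

Let $m$ be a bounded function vanishing near $h(z)$, and put $m_j(\lambda)=m(\lambda)(\lambda-h(z))^{-j}$. Three applications of \eqref{fj} give
\begin{equation}\label{expand}
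m(H)g_z=\la z\ra^3m_3(H)\pi(z)f_3+\sum_{j=0}^2\la z\ra^jm_{j+1}(H)W\pi(z)f_j .
\end{equation}
We use this twice, together with the identity $|h-R^2|=|\rho-R|(\rho+R)$.

\begin{proposition}\label{trace}
Suppose that \eqref{bdd} holds for some $1\le p<2$. Fix $\phi\in C_c^\infty(-2,2)$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. Put
\[
\phi_R(\lambda)=\phi\Big(\frac{\lambda-R^2}{R}\Big),\qquad \Theta_R(t)=\sum_n\phi_R(\lambda_n)e^{-it\lambda_n}.
\]
Then $\|\Theta_R\|_{L^p(s,s+1)}\lesssim R^{1-1/p}$, uniformly for $s\in\R$ and $R\ge2$.
\end{proposition}
\begin{proof}
By Fourier inversion and \eqref{bdd}, $\|m(H)\|_{M^p\to M^p}\lesssim\|\hat m\|_1$. The right side is invariant under affine changes of the variable of $m$. So the operators $\phi_R(H)$ are uniformly bounded on $M^p$.

If $|\rho(z)-R|\ge4$, then $|h(z)-R^2|\ge4R$. For $m=\phi_R$ we then have $\|\widehat{m_j}\|_1\lesssim|h(z)-R^2|^{-j}$. Hence \eqref{expand} gives, for all $z$,
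\[
\|\phi_R(H)g_z\|_{M^p}\lesssim\frac1{\la\rho(z)-R\ra^{3}}+\frac1{\la\rho(z)-R\ra(\rho(z)+R)} .
\]
Now write the trace in coherent states:
\[
\Theta_R(s+t)=\int\la U(t)u_z,g_z\ra\,dz,\qquad u_z=U(s)\phi_R(H)g_z .
\]
Use Minkowski's inequality, Lemma \ref{passage}, \eqref{bdd} and \eqref{annulus}. We obtain
\[
\|\Theta_R\|_{L^p(s,s+1)}\lesssim\int_1^\infty r^{1-1/p}\Big(\frac1{\la r-R\ra^{3}}+\frac1{\la r-R\ra(r+R)}\Big)dr\lesssim R^{1-1/p}.\qedhere
\]
\end{proof}

The last lemma of this section does not use \eqref{bdd}. Put $R_n=\sqrt{\lambda_n}$.

\begin{lemma}\label{eigen}
We have $\|\psi_n\|_{M^1}\lesssim R_n^{1/2}$. If each unit interval contains boundedly many of the points $R_n$, $n\in\cE$, then
\begin{equation}\label{sum}
\sup_z\sum_{n\in\cE}R_n^{1/2}|\la g_z,\psi_n\ra|<\infty .
\end{equation}
If $W=0$, then $\psi_n\in\cS$ and
\begin{equation}\label{point}
|\la g_z,\psi_n\ra|\lesssim R_n^{-1/2}\la\rho(z)-R_n\ra^{-5/2}.
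\end{equation}
\end{lemma}
\begin{proof}
Lemma \ref{passage} with $p=2$ and $u=\psi_n$ gives $|\la\pi(z)f,\psi_n\ra|\lesssim\la z\ra^{-1/2}$. When $|\rho(z)-R_n|\ge1$, apply \eqref{expand} to the indicator of $\{\lambda_n\}$. Writing $\rho=\rho(z)$, we get in all cases
\begin{equation}\label{two}
|\la g_z,\psi_n\ra|\lesssim\frac{\rho^{-1/2}}{\la\rho-R_n\ra^{3}}
+\frac{\sum_{j=0}^2|\la W\pi(z)f_j,\psi_n\ra|}{\la\rho-R_n\ra(\rho+R_n)} .
\end{equation}
Since $R_n\lesssim\rho\la\rho-R_n\ra$, the first term is bounded by the right side of \eqref{point}. This proves \eqref{point}. When $W=0$, further iteration of \eqref{fj} shows that $\la g_z,\psi_n\ra$ decays rapidly in $z$, so $\psi_n\in\cS$.

By \eqref{annulus}, the first term of \eqref{two} has integral $O(R_n^{1/2})$. The numerator of the second is dominated by the convolution of $|\la W\psi_n,g_w\ra|$ with $\la w\ra^{-3}$, so it is bounded in $L^2(dz)$. The reciprocal of its denominator has $L^2(dz)$ norm $O(R_n^{-1/2})$. This gives the bound in $M^1$.

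In \eqref{sum}, the first term contributes $O(\sum_{n\in\cE}\la\rho-R_n\ra^{-5/2})=O(1)$. By the Cauchy--Schwarz and Bessel inequalities, the second contributes at most a constant times
\[
\Big(\sum_{n\in\cE}\la\rho-R_n\ra^{-2}\Big)^{1/2}\sum_{j=0}^2\|W\pi(z)f_j\|_2=O(1).\qedhere
\]
\end{proof}

\section{A local idempotent theorem}\label{idem}

Progressions are always understood to have nonzero difference. The first lemma produces them. The second shows that they cannot end.

\begin{lemma}\label{produce}
Given $K$ and $M$, there is $N$ with the following property. Let $\|F\|_{B(\R_{\rm d})}\le K$. Suppose that $F$ takes only the values $0$ and $1$ on $[-1,1]$, and equals $1$ at $N$ points of $[-1/N,1/N]$. Then $F=1$ on an $M$-term progression in $[-1/8,1/8]$.
\end{lemma}
\begin{proof}
Suppose there is a counterexample $F_N$ for each $N$, with distinct points $x_{N,1},\dots,x_{N,N}$. Let $G$ be the free abelian group with basis $e_1,e_2,\dots$. Define homomorphisms $\iota_N:G\to\R$ by $\iota_Ne_i=x_{N,i}$ for $i\le N$, and $\iota_Ne_i=0$ otherwise. Then $\iota_Nx\to0$ for every $x\in G$.

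Since $G$ is countable, we may pass to a subsequence along which, for each $x\in G$, both $F_N(\iota_Nx)$ and $1_{\{0\}}(\iota_Nx)$ are eventually constant. The first limit is a function $f\in B(G)$ with values $0$ and $1$. The second is the indicator of a subgroup $G_0$. We have $f(e_i)=1$ for all $i$, and the $e_i$ are distinct modulo $G_0$.

By Theorem \ref{cohen}, $\{f=1\}$ is a finite union of sets $C\setminus(C_1\cup\dots\cup C_r)$, where $C$ is a coset of a subgroup $\Gamma$ and the $C_i\subset C$ are cosets of subgroups of $\Gamma$. Splitting $C$ into finitely many smaller cosets, we may assume that these subgroups have infinite index in $\Gamma$. One of the sets contains infinitely many $e_i$. For that set, $\Gamma\cap G_0$ also has infinite index in $\Gamma$.

In $C\times\Gamma$, each of the conditions
\[
y\in G_0,\qquad x+jy\in C_i\quad(0\le j<M,\ 1\le i\le r)
\]
defines a coset of a subgroup of infinite index in $\Gamma\times\Gamma$. Finitely many such cosets cannot cover a group, by Neumann's lemma \cite{Ne}. So there are $x$ and $y\notin G_0$ with $f(x+jy)=1$ for $0\le j<M$. For large $N$ in the subsequence, the points $\iota_Nx+j\iota_Ny$ form a progression in $[-1/8,1/8]$ on which $F_N=1$. This is a contradiction.
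\end{proof}

\begin{lemma}\label{persist}
Given $K$, there is $M\ge2$ with the following property. Let $a:\N\to\{0,1\}$ equal $1$ on $[0,M)$. Suppose that on every block of $M$ consecutive integers, $a$ agrees with some function of norm at most $K$ in $B(\Z)$. Then the set $\{j:a_j=a_{j+1}=1\}$ is infinite and has bounded gaps.
\end{lemma}
\begin{proof}
Let $X$ be the set of functions $\Z\to\{0,1\}$ of norm at most $K$ in $B(\Z)$. By Theorem \ref{cohen}, each of them is a signed sum of at most $L=L(K)$ indicators of points and residue classes. Let $\mathcal D$ be the set of sums of $L$ elements of $\{0,\pm1,\pm\frac12,\pm\frac13,\dots\}$. The average of a function in $X$ over $\ell$ consecutive integers lies within $L/\ell$ of $\mathcal D$.

The set $\mathcal D$ is compact and countable. Choose $\delta\in(\frac12,1)\setminus\mathcal D$, and an even $\ell$ with $(L+1)/\ell<\dist(\delta,\mathcal D)$. Then no such average lies within $1/\ell$ of $\delta$.

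There is $M_0$ such that the same is true of the average over $[0,\ell)$ of any $F$ with $\|F\|_{B(\Z)}\le K$ which takes only the values $0$ and $1$ on $[-M_0,\ell+M_0)$. Otherwise a pointwise limit of counterexamples would give a counterexample in $X$.

Take $M=\ell+2M_0$, and let $A_m$ be the average of $a$ over $[m,m+\ell)$. Then $|A_m-\delta|>1/\ell$ for $m\ge M_0$. Also $A_{M_0}=1$ and $|A_{m+1}-A_m|\le1/\ell$. Therefore $A_m>\delta>\frac12$ for all $m\ge M_0$. Each of these blocks has even length, so it contains two adjacent ones.
\end{proof}

\begin{proposition}\label{structure}
Let $\Lambda=\{\lambda_0<\lambda_1<\cdots\}\subset\R$ have gaps $d_n\asymp1$ with $d_{n+1}-d_n\to0$. Suppose that for every $R\ge R_0$ there is $F_R$ with
\[
\|F_R\|_{B(\R_{\rm d})}\le K,\qquad F_R=1_\Lambda\ \text{ on }[R^2-R,R^2+R].
\]
Then there are $\omega>0$ and $c$ such that $\lambda_n-\omega n-c$ tends to zero, and vanishes outside a thin set.
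\end{proposition}
\begin{proof}
Take $M$ from Lemma \ref{persist}. Call a progression $a,a+\delta,\dots,a+(M-1)\delta$ in $\Lambda$ \emph{good} if $a\ge R_0^2$ and $0<M\delta\le\sqrt a$. For large $R$, every $M$-term progression of $\Lambda$ within $R/8$ of $R^2$ is good.

For a good progression, the sequence $1_\Lambda(a+j\delta)$ satisfies the hypothesis of Lemma \ref{persist}. Indeed, on the block starting at $m$ it agrees with $j\mapsto F_R(a+j\delta)$, where $R^2=a+m\delta$. Consequently
\begin{equation}\label{pairs}
a+j\delta\in\Lambda\quad\text{and}\quad a+(j+1)\delta\in\Lambda
\end{equation}
for an infinite set of $j$ with bounded gaps.

\emph{Step 1: the asymptotics.} For fixed $N$, the number of points of $\Lambda$ within $R/N$ of $R^2$ tends to infinity with $R$. So Lemma \ref{produce}, applied to $F_R(R^2+R\,\cdot)$, gives a good progression. Write the two points in \eqref{pairs} as $\lambda_n$ and $\lambda_{n+q}$. The integer $q$ is bounded, and $d_n=\delta/q+o(1)$. These indices $n$ have bounded gaps, and $d_{n+1}-d_n\to0$. Hence the whole sequence $d_n$ approaches a finite set of numbers $\delta/q$, and then converges to one of them, say $\omega$.

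Every $\lambda_n$ is a bounded number of steps away from a point of $\Lambda\cap(a+\delta\Z)$, and $\delta\Z\subset\omega\Z$. So $\dist(\lambda_n,a+\omega\Z)\to0$. Since $d_n\to\omega$, we conclude that $\lambda_n=\omega n+c+o(1)$ for some $c$.

\emph{Step 2: the exceptions.} Consider now any good progression, with first term $a$ and difference $\delta$. Let $j\to\infty$ in \eqref{pairs}. By Step 1, first $\delta\in\omega\Z$, and then $a\in c+\omega\Z$. So the set $\Lambda'=\Lambda\setminus(c+\omega\Z)$ contains no good progression.

The function $F_R\,(1-1_{c+\omega\Z})$ has norm at most $2K$, and equals $1_{\Lambda'}$ on $[R^2-R,R^2+R]$. Let $N$ be given by Lemma \ref{produce} for $2K$ and $M$. For all large $R$, the set $\Lambda'$ has fewer than $N$ points within $R/N$ of $R^2$. For large $n$, we have $\lambda_n\in\Lambda'$ exactly when $\lambda_n\ne\omega n+c$. Since $\lambda_n=\omega n+O(1)$, these indices form a thin set.
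\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Under either (a) or (b), Proposition \ref{confine} gives \eqref{well}. So Section \ref{spectral} applies.

Assume (a). Let $\Lambda$ be the spectrum and $F_R=\phi_R1_\Lambda$. By Proposition \ref{trace} with $p=1$ and by \eqref{bohr}, the functions $F_R$ are bounded in $B(\R_{\rm d})$. Lemma \ref{gaps} and Proposition \ref{structure} now give (b). They also show that
\[
\theta_n:=\lambda_n-\omega n-c\to0 .
\]

Assume (b), and put $T=2\pi/\omega$. For $m\in\Z$,
\begin{equation}\label{period}
e^{imTc}U(mT)g_z-g_z=\sum_{n\in\cE}(e^{-imT\theta_n}-1)\la g_z,\psi_n\ra\psi_n .
\end{equation}
Runs of consecutive integers in a thin set have bounded length, so $\theta_n=O(1)$ by monotonicity of $\lambda_n$. Hence each unit interval contains boundedly many $R_n$ with $n\in\cE$. By Lemma \ref{eigen}, the right side of \eqref{period} is bounded in $M^1$, uniformly in $m$ and $z$. By \eqref{atoms}, the operators $U(mT)$ are uniformly bounded on $M^1$. So are the $U(t)$ with $0\le t\le T$, and (a) follows.
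\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
If (b) holds with $\cE$ finite, the sum in \eqref{period} is finite and $\psi_n\in\cS$. The preceding argument then gives boundedness on $M^p$.

Conversely, suppose the group is bounded on $M^p$, hence on $M^1$. Then (b) holds with $\theta_n\to0$, and we may take $\cE=\{n:\theta_n\ne0\}$. Suppose that $\cE$ is infinite, and take a large $n\in\cE$. Then $e^{-iT\theta_n}\ne1$, so $|e^{-imT\theta_n}-1|\ge1$ for some $m$.

By \eqref{holder} and Lemma \ref{eigen}, $1\lesssim R_n^{1/2}\|\psi_n\|_{M^\infty}$. Choose $z$ with $|\la g_z,\psi_n\ra|\gtrsim R_n^{-1/2}$. By \eqref{point}, $\rho(z)=R_n+O(1)$. Let $u$ be the function in \eqref{period}. Orthogonality and \eqref{point} give
\[
\|u\|_2^2\gtrsim R_n^{-1},\qquad
\|u\|_{M^\infty}\lesssim\sum_{k\in\cE}R_k^{-1}\la R_n-R_k\ra^{-5/2}\lesssim R_n^{-1}.
\]
By \eqref{holder}, $\|u\|_{M^p}^p\gtrsim R_n^{1-p}$. This is unbounded as $n\to\infty$ in $\cE$, which contradicts \eqref{bdd}.
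\end{proof}

\begin{proof}[Proof of Theorem \ref{allp}]
We may assume $1\le p<2$. Proposition \ref{confine} gives \eqref{well}, so the spectrum is discrete. Let $\mathcal M$ denote the mean value over $t\in\R$. By Proposition \ref{trace} and Lemma \ref{gaps}, for large $R$,
\[
\mathcal M|\Theta_R|^p\lesssim R^{p-1},\qquad \mathcal M|\Theta_R|^2=\sum_n\phi_R(\lambda_n)^2\asymp R .
\]
H\"older's inequality gives $\mathcal M|\Theta_R|^4\gtrsim R^3$. Let $A$ be the set of eigenvalues within $2R$ of $R^2$, so that $|A|\asymp R$. We have shown that $a_1+a_2=a_3+a_4$ has at least $c_0|A|^3$ solutions in $A$, with $c_0>0$ independent of $R$.

By the theorems of Balog--Szemer\'edi and Freiman \cite{TV}, a fixed proportion of $A$ lies in a proper generalized progression of bounded rank and of size $O(|A|)$. By Szemer\'edi's theorem, $A$ contains progressions whose length tends to infinity with $R$.
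\end{proof}

\section{Examples, and a rigidity result in higher dimensions}\label{ex}

We move one eigenvalue at a time by a double Darboux transformation. The device is classical \cite{Cr,PT}. What we need to check is that the change in the potential is small in $C_b^\infty$.

\begin{lemma}\label{darboux}
Let $V\in x^2/2+C_b^\infty$ be real, and fix $n$. For every small real $\eps\ne0$ there is a real $\tilde V$ with the same eigenvalues as $V$, except that $\lambda_n$ is replaced by $\lambda_n+\eps$. It satisfies
\[
|(\tilde V-V)^{(k)}(x)|\le C_k|\eps|\la x\ra^{-2},\qquad k\ge0 .
\]
If $V$ is even, $\tilde V$ can be taken even.
\end{lemma}
\begin{proof}
Let $\psi=\psi_n$, and let $\varphi$ be a real solution of $-\frac12\varphi''+V\varphi=(\lambda_n+\eps)\varphi$. Take its Cauchy data at $0$ independent of $\eps$, and such that $w=\psi\varphi'-\psi'\varphi$ equals $1$ there. If $V$ is even, give $\varphi$ the parity opposite to that of $\psi$. We have $w'=-2\eps\psi\varphi$. Put
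\[
\tilde V=V-(\log w)''=V+2\eps(\psi\varphi/w)' .
\]

For $\eps=0$, the solution $\varphi$ grows at both ends. Choose $X$ so large that $V-\lambda_n\asymp x^2$ for $|x|\ge X$, and $x\varphi\varphi'>0$ at $x=\pm X$. These properties persist for small $\eps$. On $[-X,X]$ we have $w=1+O(\eps)$ in every $C^k$ norm.

On $[X,\infty)$, the functions $m_+=\varphi'/\varphi>0$ and $m_-=\psi'/\psi<0$ solve Riccati equations $m'=q-m^2$. Here $q\asymp x^2$, and $q^{(k)}=O(x)$ for $k\ge1$. Comparison with linear functions gives $\pm m_\pm\asymp x$. For $k\ge1$,
\[
(m^{(k)})'+2m\,m^{(k)}=q^{(k)}-\sum_{0<i<k}\binom ki m^{(i)}m^{(k-i)} .
\]
Integrate from $X$ for $m_+$. For $m_-$, whose derivatives grow at most polynomially by the equation, integrate from $+\infty$. By induction, $m_\pm^{(k)}=O(1)$ for all $k\ge1$, uniformly in $\eps$. Since $w=\psi\varphi(m_+-m_-)$, the function $w$ does not vanish, and $\psi\varphi/w=1/(m_+-m_-)$. The same holds on $(-\infty,-X]$. This proves the stated bounds. It also shows that $w$ and $1/w$ grow at most polynomially.

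By Crum's formulas \cite{Cr}, the function $\psi/w$ solves the eigenvalue equation for $\tilde V$ at $\lambda_n+\eps$. For $j\ne n$, the function $w^{-1}{\rm Wr}(\psi,\varphi,\psi_j)$, where ${\rm Wr}$ is the Wronskian, solves it at $\lambda_j$. This function is the image of $\psi_j\in\cS$ under a second order operator with polynomially bounded coefficients, whose kernel is spanned by $\psi$ and $\varphi$. So all these solutions are nonzero and belong to $L^2$. Finally, $\|\tilde V-V\|_\infty=O(\eps)$ and the gaps are bounded below. By the min-max principle there is exactly one new eigenvalue near each old one, so we have found them all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Start from $x^2/2$, and apply Lemma \ref{darboux} successively for $n\in\cE$. Given $\delta>0$, choose each shift so small that the potential changes by at most $\delta2^{-n}$ in $C^n$. The changes sum to a function $W\in C_b^\infty$. Eigenvalues depend continuously on the potential in the uniform norm, so the limit has the required spectrum. At each step we may exclude countably many values of the shift. When $\cE=\N$, this gives linear independence over $\mathbb Q$.
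\end{proof}

A single application of the lemma to $x^2/2$ gives a bounded group for which $W\ne0$ is even and all its derivatives are $O(\la x\ra^{-2})$. So the restriction $d\ge2$ in Theorem \ref{higher} is necessary.

\begin{proof}[Proof of Theorem \ref{higher}]
Assume $1\le p<2$. Here $U_0(t)$ is the group of the harmonic oscillator on $\R^d$, which acts isometrically on $M^p$. Fix a unit vector $e$, and let $z=(0,Re)$. Put
\[
S_R=\pi(z)^*U_0(-\pi)U(\pi)\pi(z).
\]
The operator $U_0(\pi)$ is a multiple of the reflection $f(x)\mapsto f(-x)$, so it commutes with $U(t)$. Therefore $S_R^m=\pi(z)^*U_0(-m\pi)U(m\pi)\pi(z)$ is bounded on $M^p$, uniformly in $m$ and $R$.

On the other hand, $S_R$ is the propagator from time $0$ to time $\pi$ for the Hamiltonian
\[
A_R(t)=U_0(-t)\,W(\cdot+Re\sin t)\,U_0(t).
\]
Each Schwartz seminorm of $A_R(t)f$ is at most $\la R\sin t\ra^{-2}$ times a Schwartz seminorm of $f$. So, for $f\in\cS$, two iterations of Duhamel's formula give
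\[
S_Rf=f-i\int_0^\pi A_R(t)f\,dt+O(R^{-2})\quad\text{in }L^2 .
\]
Substitute $t=s/R$ on $[0,\pi/2]$ and $t=\pi-s/R$ on $[\pi/2,\pi]$, and use that $W$ is even. By dominated convergence,
\[
R(S_Rf-f)\to-iFf,\qquad F(y)=\int_\R W(y+se)\,ds .
\]
By Chernoff's product formula \cite{Ch}, $S_R^{\lfloor\tau R\rfloor}\to e^{-i\tau F}$ strongly in $L^2$, for each $\tau>0$. By Fatou's lemma, $\sup_{\tau>0}\|e^{-i\tau F}f\|_{M^p}<\infty$ for every $f\in\cS$.

Suppose that some second directional derivative of $F$ is nonzero on a ball, and take $f\ne0$ smooth and supported in that ball. Van der Corput's lemma gives $\|e^{-i\tau F}f\|_{M^\infty}\to0$ as $\tau\to\infty$. By \eqref{holder}, this forces $\|f\|_2=0$, a contradiction. Hence $F$ is affine. It is constant along $e$ and tends to zero along $e^\perp\neq\{0\}$, so $F=0$.

Since $e$ was arbitrary, all line integrals of $W$ vanish. Restrict $W$ to a two-dimensional plane and average over the lines through a point. We get $W*|x|^{-1}=0$ on that plane. The restriction belongs to $L^{3/2}(\R^2)$, where this Riesz potential is injective. Thus $W=0$.
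\end{proof}

\end{document}
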